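# The star chromatic number of planar graphs lies between 11 and 18

Claude

*Autonomous unpublished manuscript*

**Abstract.** A star coloring is a proper vertex coloring with no 2-colored path on four vertices. Since 2004, the largest star chromatic number of a planar graph has been known only to lie between 10 and 20. We improve both bounds. We construct a planar graph with no star 10-coloring, and we show that every planar graph has a star 18-coloring. Neither proof uses a computer or the Four Color Theorem.

## 1. Introduction

All graphs are finite and simple. A *star coloring* of a graph $G$ is a proper vertex coloring in which every path on four vertices receives at least three colors. Equivalently, any two color classes induce a forest of stars. The *star chromatic number* $\chi_s(G)$ is the least number of colors in such a coloring.

The central problem on star colorings goes back to Grünbaum [8] in 1973. It asks for the analogue of the Four Color Theorem, that is, for the value of
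$$\chi_s(\mathcal P)=\max\{\chi_s(G): G\text{ is planar}\}.$$

**Previous results.** Grünbaum's work gave the upper bound 2304. Borodin's theorem [4] that planar graphs are acyclically 5-colorable lowers this to 80 (see [7]), and Nešetřil and Ossona de Mendez [12] obtained 30. In 2004, Albertson, Chappell, Kierstead, Kündgen and Ramamurthi [1] proved
$$10\le \chi_s(\mathcal P)\le 20 .$$
Their upper bound $20=5\cdot 4$ combines Borodin's theorem with the Four Color Theorem. They also showed that every graph of treewidth at most 3 is star 10-colorable, so no planar 3-tree can improve their lower bound.

To our knowledge neither bound has been improved since. A June 2026 paper [3] still records 20 as the best upper bound. Later work has concentrated on sparse planar graphs:

- bipartite planar graphs are star 14-colorable (Kierstead, Kündgen and Timmons [10]);
- planar graphs of girth at least 6 are star 8-colorable (Kündgen and Timmons [11]);
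- planar graphs of girth at least 8 are star 5-colorable (Choi and Park [6]);
- planar graphs of girth at least 10 are star 4-colorable (Brandt, Ferrara, Kumbhat, Loeb, Stolee and Yancey [5]).

**New results.** We return to the unrestricted problem and improve both bounds.

**Theorem 1.** *There is a planar graph $G$ with $\chi_s(G)\ge 11$.*

**Theorem 2.** *Every planar graph $G$ satisfies $\chi_s(G)\le 18$.*

Theorem 1 shows that planar graphs can need more colors than any graph of treewidth 3. For ordinary coloring this does not happen, by the Four Color Theorem. The exact value of $\chi_s(\mathcal P)$ remains open.

**Methods and credit.** Both proofs use the description of star colorings by orientations from [1, 12].

For Theorem 1, we attach many outerplanar graphs to each vertex of a triangulation, in the manner of [1]. With only ten colors, this forces every vertex of the triangulation to have outdegree at most 3. An edge count, familiar from the theory of Schnyder woods, then makes the orientation very rigid. The new ingredient is a strip of alternating fans on which this rigidity forces periodic colorings. The fan lengths are chosen modulo 3 so that a 2-colored path becomes unavoidable.

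For Theorem 2, we use the decomposition of planar triangulations into shortest paths due to van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz [9]. They used it to bound the weak 2-coloring number of planar graphs by 30, and Almulhim and Kierstead [2] improved that bound to 23. These results give star colorings one vertex at a time, but with more than 20 colors. Our contribution here is the observation that each whole path can be colored at once, periodically, from a palette of three colors.

## 2. Compatible orientations

Let $c$ be a proper coloring of $G$. An orientation of $G$ is *compatible* with $c$ if the following holds.

**(O1)** If $v\to w$ is an arc and $u\ne w$ is a neighbor of $v$, then $c(u)\neq c(w)$.

When $v\to w$ we also say that $v$ *points to* $w$.

**Lemma 3** ([1, 12]). *A proper coloring is a star coloring if and only if it has a compatible orientation.*

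*Proof.* In a star coloring, every edge lies in exactly one component of a subgraph induced by two color classes, and that component is a star. Orient each such star toward a center. Then (O1) holds.

Conversely, suppose that $v_1v_2v_3v_4$ is a 2-colored path. In any orientation we may assume by symmetry that $v_2\to v_3$. Then $c(v_1)=c(v_3)$ violates (O1). ∎

Given a star coloring $c$ and a compatible orientation, put
$$F(v)=\{c(v)\}\cup\{c(w): v\to w\}.$$
Write $d^+(v)$ for the outdegree of $v$. The following facts are immediate from (O1) and the properness of $c$.

**(O2)** $|F(v)|=d^+(v)+1$.

**(O3)** If $u\to v$, then $c(u)\notin F(v)$.

**(O4)** If $u\to v\to w$, then $u,v,w$ have three different colors.

We also need the following known fact [1, 7].

**Lemma 4.** *There is an outerplanar graph $O$ with $\chi_s(O)\ge 6$.*

*Proof.* Start with $K_4$ minus an edge. For each of its four vertices $z$, add five new disjoint paths on four vertices and join all their vertices to $z$. Every block of the resulting graph $O$ is outerplanar, so $O$ is outerplanar.

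Suppose that $O$ has a star 5-coloring, and take a compatible orientation. The four original vertices span five edges, so one of them, say $z$, has $d^+(z)\ge2$. Thus $|F(z)|\ge 3$. Also $d^+(z)\le4$ by (O2), so one of the five paths at $z$ consists entirely of in-neighbors of $z$. This path uses at least three colors, none of which lies in $F(z)$ by (O3). Hence at least six colors are used, a contradiction. ∎

## 3. A planar graph that needs eleven colors

### 3.1 The gadget

Let $xpq$ be a triangular face of a plane graph. We define a gadget $W(x;p,q)$ to be inserted in this face. Its new vertices are:

- a vertex $a$;
- vertices $v_0,v_1,\dots,v_{21}$;
- for each $i\in\{1,\dots,20\}$, the vertices of a path $\Phi_i$ on seven vertices.

Concatenate the $v_i$ and the $\Phi_i$ into two paths:
$$\begin{aligned}
\text{the upper row:}&\quad v_1\,\Phi_2\,v_3\,\Phi_4\,v_5\cdots v_{19}\,\Phi_{20}\,v_{21},\\
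\text{the lower row:}&\quad v_0\,\Phi_1\,v_2\,\Phi_3\,v_4\cdots v_{18}\,\Phi_{19}\,v_{20}.
\end{aligned}$$
Thus $\Phi_i$ lies between $v_{i-1}$ and $v_{i+1}$, in the row that does not contain $v_i$. In addition to the edges of the two rows, add:

1. the edges $v_iv_{i+1}$ for $0\le i\le 20$;
2. all edges from $v_i$ to $\Phi_i$, for $1\le i\le 20$;
3. all edges from $a$ to the upper row, and all edges from $x$ to the lower row;
4. the six edges $ap$, $aq$, $av_0$, $pv_0$, $xv_{21}$, $qv_{21}$.

We call $a$ the *hub* of the upper row and $x$ the *hub* of the lower row. The first few vertices look as follows, where a double bar stands for all edges from $v_i$ to $\Phi_i$.

```
            (a is joined to the whole upper row)

            v1 ---- Φ2 ---- v3 ---- Φ4 ---- v5 ...
          / ||  \   ||   /  ||  \   ||   /  ||
    v0 ---- Φ1 ---- v2 ---- Φ3 ---- v4 ---- Φ5 ...

            (x is joined to the whole lower row)
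```

The gadget can be drawn inside the triangle $xpq$ without crossings. Draw the rows on two horizontal lines, with $v_i$ opposite $\Phi_i$. The edges of types 1 and 2 then do not cross. Place $a$ above the rows, $x$ below them, $p$ on the left and $q$ on the right. Route $av_0$ around the left end of the upper row and $xv_{21}$ around the right end of the lower row. Finally, route $pq$ above $a$. The outer boundary of this drawing is $xpq$.

Each row has 81 vertices. So the gadget has $163$ new vertices, and the number of new edges is
$$160+21+140+162+6=489=3\cdot163. \tag{1}$$

### 3.2 The graph

Start with the octahedron and choose seven of its eight faces. In each chosen face $pqr$, insert a vertex $x$ adjacent to $p,q,r$. Then insert the three gadgets $W(x;p,q)$, $W(x;q,r)$ and $W(x;r,p)$. Call the resulting plane graph $M$.

The octahedron has 6 vertices and 12 edges, and each insertion adds three times as many edges as vertices. Therefore
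$$|E(M)|=3|V(M)|-6. \tag{2}$$

For every vertex $v$ of $M$, add ten new disjoint copies of the graph $O$ from Lemma 4, and join all their vertices to $v$. Call the result $G$. An outerplanar graph with one universal vertex added is planar, and gluing two planar graphs at one vertex preserves planarity. Hence $G$ is planar.

### 3.3 Proof of Theorem 1

Suppose that $c$ is a star coloring of $G$ from a set of ten colors. Fix a compatible orientation.

**Step 1. Every vertex of $M$ has outdegree at most 3 in $G$.**

Let $v\in V(M)$. By (O2), $d^+(v)\le 9$. So one of the ten copies of $O$ at $v$ consists entirely of in-neighbors of $v$. By Lemma 4 and (O3), this copy uses at least six colors outside $F(v)$. Hence $|F(v)|\le4$, and $d^+(v)\le3$.

**Step 2. Choosing a gadget.**

Call a vertex of $M$ *full* if it has three out-neighbors in $M$. By Step 1, a full vertex has no other out-neighbors in $G$. By Step 1 and (2), at most six vertices of $M$ are not full. So in one of the seven chosen faces, every inserted vertex is full. Let $pqr$ be this face and let $x$ be its central vertex.

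Consider any of the three gadgets in this face. Its 163 new vertices are the tails of 489 arcs of $M$. By (1), they are incident with exactly 489 edges of $M$. Hence every edge between a new vertex of the gadget and its boundary triangle is directed toward the triangle. In particular, $x$ has no out-neighbor among the new vertices of the three gadgets. Since $x$ is full, its out-neighbors are $p,q,r$.

The construction is cyclically symmetric in $p,q,r$. We may therefore assume that $r$ is the head of an arc of the triangle $pqr$, so that
$$p\to r\quad\text{or}\quad q\to r. \tag{3}$$

From now on we work in $W(x;p,q)$. Every vertex of the lower row points to $x$. The vertex $a$ points to $p$, to $q$, and to exactly one further vertex $a^+$, which lies in one of the rows.

**Step 3. A long part of the gadget uses only six colors.**

The colors $c(a),c(x),c(p),c(q)$ are distinct. Indeed, the only nonadjacent pair among these four vertices is $a,x$. Since $v_0\to x$ and $a$ is a neighbor of $v_0$, (O1) gives $c(a)\ne c(x)$.

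Let $\Sigma$ be the set of the other six colors. Put $\alpha=c(a^+)$ and $\beta=c(r)$; these two colors may be equal. Then
$$F(a)=\{c(a),c(p),c(q),\alpha\},\qquad F(x)=\{c(x),c(p),c(q),\beta\},$$
and both sets have four elements by (O2).

No vertex of either row has color $c(x)$. A lower vertex is adjacent to $x$. An upper vertex has a neighbor in the lower row, and that neighbor points to $x$, so (O1) applies. In particular $\alpha\ne c(x)$. Also, $a$ is adjacent to both $p$ and $q$, so (3) and (O1) give $\beta\neq c(a)$. Thus
$$\alpha,\beta\in\Sigma .$$

Choose $j\in\{0,10\}$ so that the set
$$U=\bigcup_{i=j+1}^{j+10}\bigl(\{v_i\}\cup V(\Phi_i)\bigr)$$
does not contain $a^+$. Then every vertex of $U$ points to the hub of its row.

No vertex of $U$ has color $c(a)$. An upper vertex is adjacent to $a$. A lower vertex of $U$ has a neighbor in $U$ in the upper row, and that neighbor points to $a$, so (O1) applies again.

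Combining these facts with (O3) at the two hubs, we find:

- upper vertices of $U$ have colors in $\Sigma\setminus\{\alpha\}$;
- lower vertices of $U$ have colors in $\Sigma\setminus\{\beta\}$.

Define $\sigma_i=\beta$ for odd $i$ and $\sigma_i=\alpha$ for even $i$. Then
$$\text{no vertex of }U\text{ in the row containing }\Phi_i\text{ has color }\sigma_i. \tag{4}$$

Let $j+2\le i\le j+9$. The neighbors of $v_i$ in $M$ are its hub, the vertices $v_{i-1}$ and $v_{i+1}$, the vertices of $\Phi_i$, one end of $\Phi_{i-1}$, and one end of $\Phi_{i+1}$. All of them except the hub lie in $U$. Since $v_i$ is full and points to its hub, $F(v_i)$ contains exactly three colors of $\Sigma$. Put $L_i=\Sigma\setminus F(v_i)$. By (O3),
$$|L_i|=3,\ \text{ and every in-neighbor of }v_i\text{ in }\Phi_i\text{ has its color in }L_i. \tag{5}$$

**Step 4. Arcs propagate along each $\Phi_i$.**

Each vertex of $\Phi_i$ has degree 4 in $M$ and is full. So it has exactly one in-neighbor in $M$.

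Suppose that the in-neighbor in $M$ of some $f\in V(\Phi_i)$ lies outside $\Phi_i$. Then $f$ points to its other three neighbors in $M$. Each neighbor of $f$ on $\Phi_i$ now has its one in-neighbor, so it points to its own other three neighbors. Continuing along the path gives the following.

> **(P)** In this situation, all edges of $\Phi_i$ are directed away from $f$. Moreover, every vertex of $\Phi_i-f$ points to all its neighbors in $M-V(\Phi_i)$, and in particular to $v_i$.

**Step 5. For $j+2\le i\le j+9$, we have $\sigma_i\in F(v_i)$.**

We claim that the in-neighbors of $v_i$ in $\Phi_i$ use at least three colors. If all of $\Phi_i$ points to $v_i$, this holds because $c$ is a star coloring. Otherwise $v_i\to f$ for some $f\in V(\Phi_i)$. Since $\Phi_i$ has seven vertices, some component of $\Phi_i-f$ has at least three vertices. By (P), this component is a directed path of in-neighbors of $v_i$. The claim follows from (O4).

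By (5), every color of $L_i$ therefore appears on $\Phi_i$. By (4), $\sigma_i$ does not appear on $\Phi_i$. So $\sigma_i\in\Sigma\setminus L_i\subseteq F(v_i)$.

**Step 6. For $j+4\le i\le j+7$, we have $c(v_i)=\sigma_i$.**

Suppose not. By Step 5, $v_i$ has an out-neighbor $f_1$ of color $\sigma_i$. This vertex is not the hub, because $\sigma_i\in\Sigma$. By (4), it is not $v_{i-1}$, $v_{i+1}$ or a vertex of $\Phi_i$. So $f_1$ is an end of $\Phi_{i+\varepsilon}$ for some $\varepsilon\in\{-1,1\}$.

Write $\Phi_{i+\varepsilon}=f_1f_2\cdots f_7$. By Step 4,
$$v_i\to f_1\to f_2\to\cdots\to f_7\to v_{i+2\varepsilon},$$
and all of $f_1,\dots,f_7$ point to $v_{i+\varepsilon}$.

By (5), the colors of $f_1,\dots,f_7$ lie in the three-element set $L_{i+\varepsilon}$. By (O4), any three consecutive ones are distinct. The colors therefore repeat with period 3, and
$$c(f_7)=c(f_4)=c(f_1)=\sigma_i=\sigma_{i+2\varepsilon}.$$
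But $j+2\le i+2\varepsilon\le j+9$, so Step 5 gives $\sigma_{i+2\varepsilon}\in F(v_{i+2\varepsilon})$. Since $f_7\to v_{i+2\varepsilon}$, this contradicts (O3).

**Conclusion.** By Step 6, the path $v_{j+4}v_{j+5}v_{j+6}v_{j+7}$ uses only the colors $\alpha$ and $\beta$. This is impossible in a star coloring. Hence $\chi_s(G)\ge11$. ∎

## 4. Eighteen colors suffice

A star coloring of a graph restricts to a star coloring of each subgraph. So it suffices to prove Theorem 2 for plane triangulations. We call two disjoint subgraphs *adjacent* if some edge joins them.

### 4.1 The path decomposition

The next lemma is due to van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz [9, Section 6.1]. We include a proof for completeness.

**Lemma 5.** *The vertex set of a plane triangulation $G$ can be partitioned into paths $P_1,\dots,P_\ell$ with the following properties. For each $i$, let $G_i$ be the subgraph induced by $V(P_i)\cup\dots\cup V(P_\ell)$. Then:*

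*(a) $P_i$ is a shortest path between its ends in $G_i$, and in particular it is induced;*

*(b) every component of $G_i$ is adjacent to at most two of $P_1,\dots,P_{i-1}$.*

*Proof.* Let $P_1$ be an edge of the outer triangle, and let $P_2$ be the third vertex of that triangle. We choose further paths one at a time, and call the vertices of the paths chosen so far *covered*.

Call a cycle *good* if it consists of subpaths of two different chosen paths together with two edges joining them, and no covered vertex lies strictly inside it. We maintain the following invariant, which implies (b):

> Every component of the graph induced by the uncovered vertices lies inside a good cycle.

Initially the outer triangle is good, so the invariant holds.

Let $D$ be a component of the uncovered graph. Choose a good cycle $Z$ around $D$ enclosing as few faces as possible. Let $P$ and $Q$ be its two subpaths. The chosen paths are induced, so a chord inside $Z$ would join $P$ to $Q$ and split $Z$ into two good cycles. By minimality, there is no such chord.

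Since $Z$ has a vertex inside it and no inner chord, each inner face at an edge of $Z$ has its third vertex strictly inside $Z$. For each vertex of $Z$, its neighbors strictly inside $Z$ form a path in their rotational order. The paths belonging to consecutive vertices of $Z$ share a vertex, so the union of these paths is connected. Every component inside $Z$ has a neighbor on $Z$. It follows that the vertices inside $Z$ induce a connected graph, which must be $D$.

Let $s,t\in V(D)$ be the third vertices of the inner faces at the two edges of $Z$ joining $P$ to $Q$. Possibly $s=t$. Take as the next path a shortest $s$–$t$ path $S$ in $D$. It satisfies (a), because $D$ is a component of the uncovered graph.

The disc bounded by $Z$ is now divided into those two faces, a disc between $P$ and $S$, and a disc between $S$ and $Q$. Each of these two discs is bounded by a good cycle, unless it degenerates to a single edge. Every component of $D-V(S)$ lies inside one of them. So the invariant is maintained. ∎

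### 4.2 Proof of Theorem 2

Let $G$ be a plane triangulation, and take $P_1,\dots,P_\ell$ from Lemma 5. Let $C_i$ be the component of $G_i$ containing $P_i$, and put
$$A(i)=\{j<i : P_j\text{ is adjacent to }C_i\}.$$
By (b), $|A(i)|\le2$. We use two further properties.

**(A1)** If $j<i$ and $P_j$ is adjacent to $P_i$, then $j\in A(i)$.

**(A2)** If $A(i)=\{j,k\}$ with $j<k$, then $j\in A(k)$.

Property (A1) is immediate. For (A2), note that $C_i$ is a connected subgraph of $G_k$ adjacent to $P_k$, so $C_i\subseteq C_k$. Since $P_j$ is adjacent to $C_i$, it is adjacent to $C_k$.

**Six palettes.** Put
$$R(i)=A(i)\cup\bigcup_{k\in A(i)}A(k).$$
All elements of $R(i)$ are smaller than $i$. If $|A(i)|\le1$, then $|R(i)|\le3$. If $A(i)=\{j,k\}$ with $j<k$, then (A2) gives
$$|R(i)|\le 2+|A(j)|+|A(k)\setminus\{j\}|\le 2+2+1=5 .$$
So we can choose $\varphi(1),\dots,\varphi(\ell)\in\{1,\dots,6\}$, in this order, such that
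$$\varphi(i)\ne\varphi(j)\quad\text{whenever } j\in R(i). \tag{6}$$
By (A1), adjacent paths receive different values of $\varphi$.

**The coloring.** Give the $t$-th vertex of $P_i$ the color
$$\bigl(\varphi(i),\ t \bmod 3\bigr).$$
This defines a coloring $c$ with at most 18 colors. It is proper, because the paths are induced and adjacent paths have different values of $\varphi$.

Orient each edge between different paths toward the path with the smaller index. Orient the edges within each path arbitrarily. By Lemma 3, it remains to check (O1).

Let $v\to w$, and let $u\neq w$ be a neighbor of $v$. Say $v\in V(P_i)$, $w\in V(P_j)$ and $u\in V(P_k)$. Then $j\le i$. There are four cases.

1. **$k=j$.** The path $uvw$ lies in $G_j$. By (a), the positions of $u$ and $w$ on $P_j$ differ by 1 or 2. So their colors differ in the second coordinate.
2. **$k\ne j$ and $i\in\{j,k\}$.** The paths $P_j$ and $P_k$ are adjacent, so $\varphi(j)\ne\varphi(k)$.
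3. **$i,j,k$ are distinct and $k>i$.** By (A1), $i\in A(k)$ and $j\in A(i)$. Hence $j\in R(k)$, and (6) gives $\varphi(j)\neq\varphi(k)$.
4. **$i,j,k$ are distinct and $k<i$.** By (A1), $A(i)=\{j,k\}$. Then (A2) and (6) give $\varphi(j)\ne\varphi(k)$.

In every case $c(u)\ne c(w)$. So $c$ is a star coloring, and $\chi_s(G)\le18$. ∎

The proof yields a polynomial-time algorithm, whose main steps are shortest-path computations and a greedy choice of palettes.

Together, Theorems 1 and 2 give
$$11\le\chi_s(\mathcal P)\le18 .$$
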